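# Efficient equilibria in bandit games with arbitrary Lévy payoffs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best equilibrium payoff, in the frequent-action limit, of the $N$-player two-armed bandit game whose risky arm follows one of two arbitrary Lévy processes. Hörner, Klein and Rady (2022) solved the case of a Brownian motion plus a good-news Poisson process. We allow bad news, informative jump sizes and infinitely many jumps. Efficiency fails exactly when the belief initially falls with probability one and a single jump can carry it from the planner's cutoff above the single-agent cutoff. In particular, efficiency is always attainable in the breakdowns model of Keller and Rady.

## 1. Introduction

Several players face identical two-armed bandits and observe each other's results. Free-riding makes Markov equilibria inefficient. This was shown for Brownian payoffs by Bolton and Harris [BH], for good-news Poisson payoffs in [KRC, KR1], and for bad-news Poisson payoffs ("breakdowns") by Keller and Rady [KR2]. Can other equilibria restore efficiency?

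The best known answer is due to Hörner, Klein and Rady [HKR]. Their risky arm is a Brownian motion with drift plus a Poisson process whose jumps have a fixed size and are good news. They let the period length tend to zero and prove the following.

- The best equilibrium payoff converges to that of a cutoff rule, and the worst to the single-agent value. Strongly symmetric equilibria attain both limits.
- The cutoff is efficient if the Brownian part is informative. Otherwise it is efficient only if the jumps of the belief are small.

Their theorem excludes bad-news jumps, the breakdowns model, and learning from jump sizes. They identify the lack of closed-form value functions as the obstacle for breakdowns.

We remove all these restrictions. Theorem 1 gives the best limit payoff, and a necessary and sufficient condition for efficiency, for every pair of Lévy processes with finite means that cannot be told apart instantly. Theorem 2 extends the other conclusions of [HKR], except in two monotone cases. Proposition 3 shows that those conclusions fail for conclusive breakdowns.

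Our starting point is the key idea of Cohen and Solan [CS], who solved the one-player problem with good-news jumps: the log-likelihood ratio is a time-changed Lévy process, and this makes cutoff payoffs computable. We replace their power function by a Wiener–Hopf factor, as in optimal stopping [DLT, M, AK]. The main new observation is that the incentive to experiment at a cutoff is given exactly by Sparre Andersen's formula, whose limit is Rogozin's regularity integral.

From [HKR] we take two devices: summing incentive constraints at the lowest belief at which anyone experiments, and punishing with random forgiveness. We also use self-generation [APS].

## 2. Model and results

### The game

There are $N\ge2$ players with discount rate $r>0$. The safe arm pays $s$ per unit of time. Given an unknown state $\theta\in\{0,1\}$, the risky arms are independent Lévy processes with law $\mathbb P_\theta$ and mean $\mu_\theta$ per unit of time, where $\mu_0<s<\mu_1$.

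As in [HKR], arms are chosen at times $0,\Delta,2\Delta,\dots$. Actions and payoff paths are public, and there is a public randomization device. Payoffs are discounted averages. The common belief $p$ that $\theta=1$ is updated from the payoff paths only. An *equilibrium* is a perfect Bayesian equilibrium, possibly mixed. It is *strongly symmetric* if all players act alike after every history. Put
$$\delta=e^{-r\Delta},\qquad q=r/N .$$

We assume only that $\mathbb P_0$ and $\mathbb P_1$ are not mutually singular on finite time intervals. Otherwise a single experiment reveals $\theta$.

Let $L_t$ be the log-likelihood ratio of $\mathbb P_1$ to $\mathbb P_0$ on $[0,t]$. **All probabilities below are taken under $\mathbb P=\mathbb P_1$.** Then $L$ is a real Lévy process $\tilde L$, sent to $+\infty$ at an independent exponential time of rate $\lambda\ge0$ [JS, Chs. III–IV]. This time represents conclusive good news. Let $\Pi$ be the Lévy measure of $L$, with $\Pi(\{\infty\})=\lambda$.

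We have $\mathbb Ee^{-L_t}\le1$, with strict inequality if there is conclusive bad news. Since $\mathbb P_0\ne\mathbb P_1$, we also have $\mathbb P(L_t>0)>0$ for $t>0$.

At $p=0$ everyone plays safe in every equilibrium. For $p>0$ we use the state
$$x=\log\frac{p(\mu_1-s)}{(1-p)(s-\mu_0)}\in(-\infty,\infty],$$
and we replace a payoff $U$ by $(U-s)/(p(\mu_1-s))$. Equilibrium payoffs then lie in $[0,1]$. Define
$$g(x)=1-e^{-x},\qquad P_Kf(x)=\mathbb Ef(x+L_{K\Delta}),\qquad T_Kf=(1-\delta)g+\delta P_Kf .$$

Suppose $K$ players experiment, leading to belief $p'$ and state $x'$. By Bayes' rule, the mean of $p'f(x')$ under belief $p$ is $pP_Kf(x)$. So a player with continuation payoff $f$ receives $T_Kf$ if he experiments and $\delta P_Kf$ if he does not. Note that $P_Kg\ge g$.

### The results

For $\rho>0$, let $I_\rho$ be the infimum of $L$ up to an independent exponential time $e_\rho$ of rate $\rho$. Set
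$$x_\rho=-\int_0^\infty e^{-\rho t}\,\mathbb E[g(L_t)^+]\,\frac{dt}t,$$
$$v_{\rho,b}(x)=\mathbb E\big[g(x+I_\rho-x_\rho);\ x+I_\rho\ge b\big],\qquad v_\rho=v_{\rho,x_\rho}.$$
Then $x_q<x_r<0$. We will see that, as $\Delta\to0$, the first-best average payoff tends to $v_q$ and the single-agent value tends to $v_r$. The function $v_{q,b}$ is the limit payoff when all players use the cutoff $b$.

Define
$$\Lambda=\exp\int_0^\infty e^{-qt}\,\mathbb P(L_t\ge0)\,\frac{dt}t\in(1,\infty],\qquad J(b)=\int_{(0,\infty]}v_r(b+y)\,\Pi(dy).$$
If $\Lambda=\infty$, put $\hat x=x_q$. If $\Lambda<\infty$, let $\hat x$ be the unique solution $b\in[x_q,x_r]$ of
$$r\Lambda\, g(b-x_q)=(N-1)J(b).\tag{1}$$
Existence and uniqueness are proved in Lemma 5. Let $\overline V_\Delta(x)$ be the supremum of the players' average payoff over all equilibria at $x$.

**Theorem 1.** *For every $x$,*
$$\lim_{\Delta\to0}\overline V_\Delta(x)=v_{q,\hat x}(x),$$
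*and pure equilibria attain this limit. The limit is first-best for all priors if and only if*
$$\int_0^1\mathbb P(L_t\ge0)\,\frac{dt}t=\infty\qquad\text{or}\qquad\Pi\big((x_r-x_q,\infty]\big)=0 .\tag{2}$$

**Theorem 2.** *Suppose that $L$ is not nondecreasing and that $\hat x<x_r$. Both hold if $\tilde L$ is not monotone. Then the lowest equilibrium payoff of a player tends to $v_r$, and pure strongly symmetric equilibria attain both limits $v_{q,\hat x}$ and $v_r$.*

**Proposition 3.** *Consider conclusive breakdowns, where $L_t=\gamma t$ with $\gamma>0$. There are thresholds $x^\dagger_\Delta\to\log\frac{r+(N-1)\gamma}{r+N\gamma}$ such that, for small $\Delta$:*

1. *above $x_\Delta^\dagger$, in every equilibrium everyone experiments until a breakdown;*
2. *below $x_\Delta^\dagger$, outside a discrete set of priors, no pure strongly symmetric equilibrium exists.*

The first condition in (2) can be read from the characteristics of $\tilde L$. By theorems of Rogozin and Bertoin [K, Theorem 6.5], $\Lambda<\infty$ if and only if $\tilde L$ has bounded variation, is not compound Poisson or zero, and has a drift $d$ satisfying
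$$d<0,\qquad\text{or}\qquad d=0\ \text{ and }\int_{(0,1)}\frac{y\,\Pi(dy)}{\int_0^y\Pi((-\infty,-z))\,dz}<\infty.\tag{3}$$

**Examples.**

- An informative Brownian component gives efficiency, whatever the jumps.
- Suppose only jumps are informative, and the payoff processes have finite Lévy measures $\nu_0,\nu_1$. Then $d=\nu_0(\mathbb R)-\nu_1(\mathbb R)$. Efficiency holds if and only if $\nu_0(\mathbb R)\ge\nu_1(\mathbb R)$ or $\nu_1\le e^{x_r-x_q}\nu_0$. Hence it always holds in the breakdowns model [KR2].
- Let $X$ be a gamma process with Lévy density $e^{-\alpha_\theta y}/y$. Then $L_t=(\alpha_0-\alpha_1)X_t+t\log(\alpha_1/\alpha_0)$. If $X$ represents gains ($\alpha_1<\alpha_0$), efficiency always fails. If it represents losses ($\alpha_1>\alpha_0$), efficiency always holds.

## 3. Cutoff payoffs

We use the following classical facts.

**(F1)** [F, Chs. XII and XVIII] Let $(Z_n)$ be a random walk. Let $\sigma$ be independent of it, with $\mathbb P(\sigma=n)=(1-\beta)\beta^n$ for $n\ge0$, and put $I=\min_{n\le\sigma}Z_n$. Then $Z_\sigma-I$ is independent of $I$ and has the law of $\max_{n\le\sigma}Z_n$. Moreover,
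$$\mathbb P(I=0)=(1-\beta)\exp\sum_{n\ge1}\frac{\beta^n}n\,\mathbb P(Z_n\ge0).$$

**(F2)** [B, Ch. VI] The variables $M_\rho=\sup_{t\le e_\rho}L_t$ and $-I_\rho$ are infinitely divisible without drift. Their Lévy measures on $y>0$ are $\int_0^\infty e^{-\rho t}\mathbb P(\pm L_t\in dy)\,dt/t$, respectively. In particular, $x_\rho=\log\mathbb Ee^{-M_\rho}$.

Both facts extend to jumps to $+\infty$: replace those jumps by jumps of size $k$ and let $k\to\infty$.

**(F3)** [S, Corollary 8.9 and Theorem 27.4; B, Ch. I] If $f$ is bounded, continuous and zero near $0$, then $t^{-1}\mathbb Ef(L_t)\to\int f\,d\Pi$ as $t\to0$. An infinitely divisible law with infinite Lévy measure has no atoms. Unless $\tilde L$ is compound Poisson or zero, $\mathbb P(L_t=0)=0$ for almost every $t$.

Fix $\rho,h>0$ and put $\beta=e^{-\rho h}$. With $\tau=\inf\{n\ge0:x+L_{nh}<b\}$, define
$$w_b^{\rho,h}(x)=\mathbb E\sum_{n<\tau}(1-\beta)\beta^ng(x+L_{nh}).$$
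Thus $w_b^{r,\Delta}$ is the payoff of a lone player with cutoff $b$, and $w_b^{q,N\Delta}$ is the payoff when all players use that cutoff.

Let $\sigma=\lfloor e_\rho/h\rfloor$. Let $I^h_\rho$ and $M^h_\rho$ be the minimum and maximum of $L_{nh}$ over $n\le\sigma$. Put
$$x_\rho^h=\log\mathbb Ee^{-M_\rho^h},\qquad\Lambda^h_\rho=\exp\sum_{n\ge1}\frac{\beta^n}n\,\mathbb P(L_{nh}\ge0).$$
Since $w_b^{\rho,h}(x)=\mathbb E[g(x+L_{\sigma h});\,x+I^h_\rho\ge b]$, (F1) gives
$$w_b^{\rho,h}(x)=\mathbb E\big[g(x+I_\rho^h-x_\rho^h);\ x+I_\rho^h\ge b\big],\tag{4}$$
$$w_b^{\rho,h}(b)=(1-\beta)\,\Lambda_\rho^h\,g(b-x_\rho^h).\tag{5}$$

**Lemma 4.** *Limits in $h$ are taken as $h\to0$.*

*(a) We have $x_\rho\le x_\rho^h\to x_\rho$, and $w_b^{\rho,h}\to v_{\rho,b}$ pointwise. If $b_h\to x_\rho$, then $w^{\rho,h}_{b_h}\to v_\rho$ uniformly.*

*(b) For $b\ge x_\rho^h$, the function $w=w_b^{\rho,h}$ takes values in $[0,1]$. It is nondecreasing and right-continuous in $x$, and nonincreasing in $b$. With $Sf=(1-\beta)g+\beta\,\mathbb Ef(\cdot+L_h)$,*
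$$Sw=w\ \text{ on }[b,\infty],\qquad Sw<w(b)\ \text{ on }(-\infty,b).$$

*(c) We have $\Lambda_q^h\to\Lambda$. If $\Lambda<\infty$, then $\mathbb P(L_t\ge0)\to0$ as $t\downarrow0$.*

*(d) For $b<0$ we have $w_b^{q,h}\ge w_b^{r,h}$. If $L$ is not nondecreasing, the difference is bounded away from zero on each compact subset of $(b,\infty)$, uniformly for small $h$.*

*Proof.* (a) Almost surely $I_\rho\le I^h_\rho\to I_\rho$ and $M_\rho\ge M^h_\rho\to M_\rho$. The first two claims follow from (4) and bounded convergence. For the third, $g(y-x^h_\rho)1_{y\ge b_h}$ converges uniformly to $g(y-x_\rho)^+$, which is bounded and Lipschitz.

(b) The range, monotonicity and continuity claims follow from (4). The equality is the Markov property. The inequality holds because $Sw$ is strictly increasing.

(c) Let $\pi(t)=\mathbb P(L_t\ge0)$. If $\tilde L$ is compound Poisson or zero, $\pi$ is continuous. Otherwise it is continuous almost everywhere, by (F3). So for each $\varepsilon>0$, the Riemann sums $\sum_{nh>\varepsilon}e^{-qnh}\pi(nh)/n$ converge to $\int_\varepsilon^\infty e^{-qt}\pi(t)\,dt/t$. This settles the case $\Lambda=\infty$.

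Suppose $\Lambda<\infty$. If a sum of two increments is nonnegative, one of them is. Hence $\pi(t)\le\pi(z)+\pi(t-z)$, and averaging over $z$ gives
$$\pi(t)\le\frac2t\int_0^t\pi(z)\,dz\le2\int_0^t\pi(z)\frac{dz}z .$$
Thus $\pi(t)\to0$. The first inequality and the bound $\sum_{n\ge y}n^{-2}\le2/y$ also give
$$\sum_{nh\le\varepsilon}\frac{\pi(nh)}n\le4\int_0^\varepsilon\pi(z)\frac{dz}z .$$
This tends to zero with $\varepsilon$, uniformly in $h$.

(d) Let $x\ge b$ and $z_n=\mathbb E[g(x+L_{nh});\,n<\tau]$. Since $g(x+L_{nh})$ is a submartingale,
$$z_n-z_{n-1}\ge|g(b)|\,\mathbb P(\tau=n).$$
Summation by parts gives $w_b^{\rho,h}(x)=z_0+\sum_{n\ge1}e^{-\rho nh}(z_n-z_{n-1})$. Therefore
$$w_b^{q,h}(x)-w_b^{r,h}(x)\ge|g(b)|\,\mathbb E\big[e^{-qh\tau}-e^{-rh\tau}\big]\ge0 .$$
Now let $x-b\in[\varepsilon,1/\varepsilon]$, and suppose $L$ is not nondecreasing. Choose $t_1$ with $p_1=\mathbb P(L_{t_1}<-1/\varepsilon)>0$. Choose $t_0>0$ with $\mathbb P(\inf_{t\le t_0}L_t<-\varepsilon)<p_1/4$. By stochastic continuity, $\mathbb P(t_0<h\tau\le t_1+1)\ge p_1/2$ for small $h$ and all such $x$. ∎

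Let $u$ be the function $w^{r,\Delta}_b$ with $b=x_r^\Delta$. A player secures $u$ by ignoring the others, so every equilibrium payoff is at least $u$. Lemma 4 gives
$$u\ge T_1u,\qquad u\ge g,\qquad u=0\text{ on }(-\infty,x_r],\qquad u\to v_r\text{ uniformly}.\tag{6}$$
The second inequality follows by iterating the first. Since $u\ge\max(0,T_1u)$, it is the single-agent value. By (6) and (F3),
$$\Delta^{-1}P_Ku(b_\Delta)\to KJ(b)\qquad\text{whenever }b_\Delta\to b<x_r .\tag{7}$$

For $b<x_r$ we have $T_1u(b)\le0$, so (7) gives $J(b)\le r|g(b)|$. By monotone convergence,
$$J(x_r)\le r|g(x_r)|.\tag{8}$$
Hence $J$ is finite and continuous on $(-\infty,x_r]$.

**Lemma 5.** *Let $\Lambda<\infty$ and $F(b)=r\Lambda g(b-x_q)-(N-1)J(b)$ on $[x_q,x_r]$. Then $F$ has a unique zero $\hat x$. It is negative to the left of $\hat x$ and positive to the right. If $\hat x=x_r$, then $\tilde L$ is nonincreasing and $rg(x_r)+\lambda=0$.*

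*Proof.* Suppose first that $\Pi((0,\infty))=0$. By (3), $\tilde L$ is strictly decreasing. So $\mathbb P(L_t\ge0)=\mathbb Eg(L_t)^+=1-e^{-\lambda t}$. Frullani's integral gives $e^{x_\rho}=\rho/(\rho+\lambda)$ and $\Lambda=1+\lambda/q$. Also $J=\lambda$. Hence $F(b)=rg(b)+\lambda$, whose zero is $x_r$.

Suppose now that $\Pi((0,\infty))>0$. We show that $F(x_r)>0$. Take $b=x_r$. By Lemma 4(d) and (F3),
$$\liminf_{h\to0}\ h^{-1}\,\mathbb E\big[(w_b^{q,h}-w_b^{r,h})(b+L_h)\big]>0 .\tag{9}$$
The Markov property and (5) give
$$\mathbb Ew_b^{\rho,h}(b+L_h)=(e^{\rho h}-1)\big[\Lambda_\rho^hg(b-x_\rho^h)-g(b)\big].\tag{10}$$
Since $\Lambda^h_r\le\Lambda^h_q$ is bounded and $x_r^h\to b$, the expression in (9) converges to $q\Lambda g(x_r-x_q)-(r-q)|g(x_r)|$. Multiplying by $N$ and using (8) gives $F(x_r)>0$.

The function $v_r(b+y)=\mathbb E(1-e^{-b}e^{x_r-y-I_r})^+$ is convex in $e^{-b}$. So $F$ is concave in $e^{-b}$. It is continuous and satisfies $F(x_q)\le0<F(x_r)$, which proves the claims. ∎

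We record two consequences.

First, $\hat x=x_q$ if and only if $\Lambda=\infty$ or $J(x_q)=0$. This is condition (2), because $v_r$ is positive exactly on $(x_r,\infty]$. If $\hat x>x_q$, then $v_{q,\hat x}=0<v_q$ on $(x_q,\hat x)$. So the efficiency criterion follows from the limit formula in Theorem 1.

Second, $b\mapsto v_{q,b}(x)$ is continuous at $\hat x$. If $\hat x=x_q$, this holds because $g(0)=0$. Otherwise $\Lambda<\infty$, and $I_q$ has no atoms by Lemma 4(c), (F2) and (F3).

## 4. The upper bound

We prove that $\limsup\overline V_\Delta\le v_{q,\hat x}$. In this section
$$\beta=\delta^{1/N},\qquad Sf=(1-\beta)g+\beta P_1f,\qquad w_b=w_b^{q,\Delta}.$$
With $K$ experimenters and average continuation payoff $f$, the average payoff is
$$A_Kf=(1-\delta)\tfrac KN\,g+\delta P_Kf .$$

We use a comparison principle. Suppose $Y\ge0$ is bounded and Borel, and $A_KY(x)\le Y(x)$ whenever some equilibrium at $x$ starts with $K$ experimenters with positive probability. Then $\overline V_\Delta\le Y$. Indeed, the number $\epsilon=\sup(\overline V_\Delta-Y)^+$ satisfies $\epsilon\le\delta\epsilon$. The hypothesis always holds for $K=0$.

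**Step 1: the planner's bound.** For $1\le K\le N$ let
$$\omega_K=\frac{K(1-\delta)}{N(1-\beta^K)}.$$
The sequence $(1-\beta^K)/K$ decreases and the sequence $(\beta^{-K}-1)/K$ increases. Hence $\omega_K\le1$ and $\omega_K\beta^K\ge\delta$. Also $S^Kf\ge(1-\beta^K)g+\beta^KP_Kf$. Therefore
$$A_Kf\le\omega_KS^Kf\qquad\text{for }f\ge0.\tag{11}$$

Take $b=x_q^\Delta$. Then $w_b(b)=0$, so Lemma 4(b) gives $S^Kw_b\le Sw_b\le w_b$, with $Sw_b<0$ below $b$. Thus $A_Kw_b\le w_b$ for all $K$, and $w_b$ bounds the average payoff of every strategy profile. With Lemma 4(a), this identifies $v_q$ as the limit of the first-best payoff. It also proves the upper bound when $\hat x=x_q$.

Assume from now on that $\hat x>x_q$, so $\Lambda<\infty$. Let $b_\Delta$ be the infimum of the states at which some equilibrium starts by experimenting with positive probability. Experimenting below $x^\Delta_q$ makes the average payoff negative, so $b_\Delta\ge x_q^\Delta$.

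**Step 2: a sharper bound.** Let $x_q^\Delta\le b\le\min(b_\Delta,x_r)$. All estimates in this step are uniform in $b$. By (5), $w_b(b)\le C\Delta$ for a constant $C$. Put
$$Y=w_b+2NC\Delta\,1_{[b,\infty]},\qquad \pi_j(x)=\mathbb P(x+L_{j\Delta}<b).$$
For small $\Delta$ and $j<K\le N$, Lemma 4(c) gives
$$\pi_K\ge\pi_j\,\mathbb P(L_{(K-j)\Delta}<0)\ge\pi_j/2.$$
Iterating $Sw_b\le w_b+C\Delta1_{(-\infty,b)}$ and using (11), we obtain
$$A_Kw_b\le w_b+C\Delta\sum_{j<K}\pi_j\le w_b+2NC\Delta\,\pi_K.$$
Since $P_K1_{[b,\infty]}=1-\pi_K$, it follows that $A_KY\le Y$ on $[b,\infty]$. Nobody experiments below $b$. Hence
$$\overline V_\Delta\le Y.\tag{12}$$

The function $P_1w_b-w_b$ is at most $P_1w_b(b)$ below $b$. On $[b,\infty]$ it equals $(\beta^{-1}-1)(w_b-g)=O(\Delta)$. Write
$$P_Kw_b(b)=P_1w_b(b)+\sum_{j=1}^{K-1}P_j(P_1w_b-w_b)(b).$$
As $\mathbb P(L_{j\Delta}\ge0)\to0$ for $1\le j\le N$, this identity and (10) give
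$$P_KY(b)\le KP_1w_b(b)+o(\Delta)=Kq\Delta\big[\Lambda g(b-x_q)-g(b)\big]+o(\Delta).\tag{13}$$

**Step 3: incentives at the lowest state.** Suppose that $b_\Delta\to b_0<\hat x$ along a sequence $\Delta\to0$. Use $Y$ with $b=b_\Delta$.

Consider an equilibrium at $x$ in which, given the public signal, someone experiments with positive probability. Let $k\in\{0,1\}^N$ be the random action profile and $K=\sum_ik_i$. Let $c_i(k)$ be player $i$'s expected continuation payoff.

A player who sometimes experiments weakly prefers this to playing safe and then securing $u$. Players mix independently, so, averaging over $k$,
$$\mathbb E\Big[k_i\big((1-\delta)g+\delta c_i(k)-\delta P_{K-1}u\big)\Big]\ge0 .$$
Also $\sum_ic_i(k)\le NP_KY$ and $c_i(k)\ge P_Ku$. Hence
$$\sum_ik_ic_i(k)\le NP_KY-(N-K)P_Ku.$$
Summing the incentive constraints, we find some $K\ge1$ for which, at $x$,
$$K(1-\delta)g+\delta NP_KY\ge\delta\big[KP_{K-1}u+(N-K)P_Ku\big].$$

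By right-continuity, this also holds at $b_\Delta$ for some $K\ge1$. Pass to a subsequence on which $K$ is constant, divide by $K\Delta$, and apply (7) and (13). The result is
$$r\Lambda g(b_0-x_q)\ge(N-1)J(b_0),$$
contrary to Lemma 5.

So $\liminf b_\Delta\ge\hat x$. By (12), $\limsup\overline V_\Delta\le v_{q,b}$ for every $b\in(x_q,\hat x)$. Let $b\uparrow\hat x$. ∎

## 5. Constructing equilibria

Let $0\le m\le w\le1$ be Borel functions of the state, to be used as punishment and reward. A pair $(K,c)$ with $K\in\{0,\dots,N\}$ is *admissible for $(m,w)$ at $x$* if, at $x$,
$$\begin{aligned}
&P_Km\le c\le P_Kw,\\
&(1-\delta)g+\delta c\ge\delta P_{K-1}m&&\text{if }K\ge1,\\
&\delta c\ge T_{K+1}m&&\text{if }K<N.
\end{aligned}$$
Its *average value* is $(1-\delta)gK/N+\delta c$. Its *lowest value* is $(1-\delta)g_K+\delta c$, where $g_0=0$, $g_N=g$, and $g_K=\min(g,0)$ otherwise.

**Lemma 6.** *Suppose that at each $x$, $w(x)$ is the average value of an admissible pair $(K^+,P_{K^+}w)$, and $m(x)$ is the lowest value of an admissible pair $(K^-,c)$. Then a pure equilibrium gives everyone $w$, and a pure equilibrium gives any chosen player $m$. If $K^\pm\in\{0,N\}$ everywhere, both are strongly symmetric.*

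*Proof.* Take the least possible $K^\pm$. These are Borel functions of $x$, and they determine $c$. Use phases $0,1,\dots,N$.

- In phase $0$, a publicly drawn uniform set of $K^+$ players experiments, and the phase continues.
- In phase $i\ge1$, exactly $K^-$ players experiment, and player $i$ has a role with the lowest flow payoff. Play then moves to phase $0$ with probability $\alpha$, where $c=\alpha P_{K^-}w+(1-\alpha)P_{K^-}m$. Otherwise it stays in phase $i$.
- A unilateral deviation by $j$ starts phase $j$. Joint deviations are ignored.

The payoff recursions are contractions. So everyone receives $w$ in phase $0$, and player $i$ receives $m$ in phase $i$. The others receive at least $m$ in phase $i$, because their flow payoffs are at least his.

A player who conforms thus expects a continuation payoff of at least the second entry of the prescribed pair. A player who deviates receives the continuation payoff $m$. Admissibility rules out profitable one-shot deviations. This suffices because expected flow payoffs in the original game are bounded. ∎

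We also need smooth versions of the cutoff payoffs. From now on put $h=N\Delta$ and $w_b=w_b^{q,h}$. Let $\chi$ be a $C^\infty$ distribution function of a law on $[b,a]$, where $x_q<b<a$. Define
$$\phi(x)=\int w_y(x)\,d\chi(y)=\mathbb E\big[\chi(x+I_q^h)\,g(x+I_q^h-x_q^h)\big].\tag{14}$$
For small $\Delta$ we have $0\le\phi\le w_b$, and $\phi=T_N\phi$ on $[a,\infty]$.

The first four derivatives of $\phi$ are bounded uniformly in $\Delta$. Let $\mathcal A$ be the generator of $L$. Then $\mathcal A\phi$ and $\mathcal A^2\phi$ are uniformly bounded. Hence, uniformly in $x$,
$$P_j\phi=\phi+j\Delta\,\mathcal A\phi+O(\Delta^2)\qquad(0\le j\le N).\tag{15}$$

### Proof of Theorem 2

Fix $\hat x<b<b'<b''<x_r$, and put $w=w_b$.

**Step 1: a smooth function between $v_r$ and $w$.** Since $L$ is not nondecreasing, the Lévy measure of $-I_q$ has a point $y_0>0$ in its support. As $-I_q$ has no drift, the support of its law contains $0,y_0,2y_0,\dots$. Fix $a>\max(1,b+y_0)$.

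There is $c_1\in(0,1/2)$ such that, for small $\Delta$,
$$w_{b'}\ge v_r+2c_1\quad\text{on }[b'',a].$$
To see this, note that on this interval $w_{b'}\ge w_{b'}(b'')\to v_{q,b'}(b'')>0$. This proves the claim up to a point slightly above $x_r$, where $v_r$ is still small. On the rest of the interval use $w_{b'}\ge w^{q,h}_{x_r}$, Lemma 4(d), and the uniform convergence $w^{r,h}_{x_r}\to v_r$.

Choose $\chi$ in (14) with $\chi(b')\ge1-c_1$ and $\chi<1$ on $(-\infty,a)$. Then $\phi\ge w_{b'}-c_1$, so
$$\phi\ge v_r+c_1\quad\text{on }[b'',a].\tag{16}$$

Let $\zeta(y)=(1-\chi(y))\min(1,(y-b)^+)$, which is positive on $(b,a)$. Then
$$w(x)-\phi(x)\ge g(b-x_q^h)\,\mathbb E\zeta(x+I_q^h).$$
The right side converges uniformly to $g(b-x_q)\mathbb E\zeta(x+I_q)$. This limit is continuous, and it is positive for all $x>b$ because $a-b>y_0$. Hence, uniformly for small $\Delta$,
$$w-\phi\text{ is bounded away from zero on each compact subset of }(b,\infty).\tag{17}$$

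On $[a,\infty]$ we have $\phi=T_N\phi$ and $g\ge g(1)>0$. By (15), for small $\Delta$,
$$\begin{aligned}\delta P_{N-1}\phi&=\tfrac{N-1}N\big(\phi-(1-\delta)g\big)+\tfrac\delta N\phi+O(\Delta^2)\\&\le\phi\qquad\text{on }[a,\infty].\end{aligned}\tag{18}$$

**Step 2: the punishment.** Take any $\varepsilon>0$ so small that $4\varepsilon<c_1$, $b''+2\varepsilon<x_r$, and
$$r\Lambda g(b-x_q)>(N-1)e^\varepsilon J(b+2\varepsilon).\tag{19}$$
This is possible by Lemma 5, and (19) is automatic if $\Lambda=\infty$. Put
$$u_\varepsilon(x)=e^\varepsilon u(x+\varepsilon),\qquad m=\min(u_\varepsilon,\phi).$$
Since $e^\varepsilon g(x+\varepsilon)=e^\varepsilon-e^{-x}\ge g(x)$, (6) gives, for small $\Delta$,
$$T_1u_\varepsilon\le u_\varepsilon,\qquad e^\varepsilon-e^{-x}\le u_\varepsilon\le v_r+4\varepsilon,\qquad u_\varepsilon=0\text{ on }(-\infty,b''].$$
With (16), this shows that $u_\varepsilon\le\phi$ on $(-\infty,a]$.

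**Step 3: generating $w$.** For $x<b$ the pair $(0,0)$ is admissible, because $T_1m\le u_\varepsilon=0$.

For $x\ge b$ use $(N,P_Nw)$, whose value is $w$. We need $w\ge\delta P_{N-1}m$.

- On $[b,b+\varepsilon]$ we have $w\ge w(b)$ and $P_{N-1}m\le e^\varepsilon P_{N-1}u(b+2\varepsilon)$. By (5) and Lemma 4(c), $w(b)/\Delta\to r\Lambda g(b-x_q)$. Now apply (7) and (19).
- On $[b+\varepsilon,a]$, use $P_{N-1}m\le\phi+O(\Delta)$ and (17).
- On $[a,\infty]$, use (18) and $m\le\phi\le w$.

**Step 4: generating $m$.** If $\phi(x)<u_\varepsilon(x)$, then $x>a$. The pair $(N,P_N\phi)$ has value $\phi(x)=m(x)$ and is admissible by (18).

If $u_\varepsilon(x)\le\phi(x)$, use $(0,m(x)/\delta)$. Its incentive constraint holds because $T_1m\le u_\varepsilon=m$ at $x$. It remains to check that $m(x)/\delta\le w(x)$. For $x\le b''$ we have $m(x)=0$. For $x>b''$, the inequality $e^\varepsilon-e^{-x}\le u_\varepsilon(x)\le1$ confines $x$ to a fixed compact subset of $(b,\infty)$, so (17) applies.

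For all small $\Delta$, Lemma 6 now gives pure strongly symmetric equilibria with payoffs $w\to v_{q,b}$ and $m\le v_r+4\varepsilon$. Let $\varepsilon\downarrow0$ and $b\downarrow\hat x$. The upper bound of Section 4 and the lower bound $u$ complete the proof. ∎

## 6. The monotone cases

By Lemma 5, two cases of Theorem 1 remain:

- **Case A:** $L$ is nondecreasing. Then $\hat x=x_q$.
- **Case B:** $\hat x=x_r$. Then $\tilde L$ is nonincreasing and $rg(x_r)+\lambda=0$.

Here we use asymmetric play. When only some players bear the cost of experimenting, their payoffs fall below the average. We show that any substantial inefficiency creates a gap large enough to enforce full experimentation.

**An iteration.** Put $m_0=1_{\{\infty\}}$ and $W_0=1$. Among the pairs admissible for $(m_n,W_n)$ at $x$, let $W_{n+1}(x)$ be the maximum average value and $m_{n+1}(x)$ the minimum lowest value.

Such pairs exist. For any Borel $f$ with $m_n\le f\le W_n$,
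$$(K,P_Kf)\text{ is admissible if $K$ maximizes }K(1-\delta)g+\delta P_Kf\text{ over }0\le K\le N.\tag{20}$$
This is the usual potential-game argument [MS]: compare $K$ with $K\pm1$.

The incentive constraints give $m_1\ge0$, and clearly $m_1(\infty)=1$ and $W_1\le1$. Admissible sets shrink when the punishment rises and the reward falls. By induction,
$$m_n\le m_{n+1}\le W_{n+1}\le W_n.$$
All these functions are Borel, since for each $K$ the admissible $c$ form a closed interval with Borel endpoints.

Let $m$ and $W$ be the limits. At each $x$, the admissible sets are nonempty, compact and decreasing. By bounded convergence, their intersection is the admissible set for $(m,W)$. So $W$ and $m$ are the extreme values over that set, and the maximum is attained with $c=P_KW$. By Lemma 6, $W$ is the payoff of a pure equilibrium.

**A target payoff.** Fix $\hat x<b<b'<0$. In Case A let $\phi=w_b$, which equals $g(\cdot-x_q^h)$ on $[b,\infty]$. In Case B define $\phi$ by (14) with $a=b'$.

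In both cases, for small $\Delta$, we have $w_{b'}\le\phi\le1$, $\phi=0$ below $b$, and
$$\phi\le T_N\phi,\qquad P_j\phi=\phi+O(\Delta)\quad(j\le N)\qquad\text{on }[b,\infty].\tag{21}$$
In Case A this is immediate. In Case B the second claim follows from (15). For the first, let $x,y\ge b$. If $x\ge y$, then $T_Nw_y(x)=w_y(x)$. If $x<y$, then, since $rg(b)+\lambda>0$,
$$T_Nw_y(x)\ge(1-\delta)g(b)+\delta(1-e^{-\lambda\Delta})\ge0=w_y(x).$$
Now integrate over $y$.

Fix $0<\eta<\min(1,-b)$, and put $\kappa=2N\eta$ and $D=[b,-\eta]$. In Case A take $\eta$ so small that $\phi\ge3\kappa$ on $[b,\infty]$ for small $\Delta$. Define the loss and the gap by
$$G_n=\phi-W_n,\qquad H_n=W_n-m_n\ge0 .$$

**Claim.** *There is a constant $R\ge1$ such that, for small $\Delta$ and all $n$,*
$$G_n\le2\kappa\ \text{ everywhere},\qquad G_n\le\kappa+RH_n\ \text{ on }D.\tag{22}$$

The claim gives $W\ge w_{b'}-2\kappa$. Letting $\Delta\to0$, then $\eta\to0$ and $b'\downarrow\hat x$, completes the proof of Theorem 1.

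*Proof of the claim.* We use induction on $n$. We have $G_0\le0$. Also $G_n\le0$ below $b$ and at $\infty$, for every $n$. All $O(\Delta)$ terms below are uniform in $n$ and in $x\in D$.

*States $x>-\eta$.* Here $g\ge-2\eta$. Applying (20) with $f=W_n$ gives
$$W_{n+1}\ge A_KW_n\ge T_NW_n+(1-\delta)(N-K)\big(1-\tfrac1N\big)g\ge T_NW_n-(1-\delta)\kappa .$$
By (21),
$$G_{n+1}\le\delta P_NG_n+(1-\delta)\kappa\le2\kappa .$$

In Case A the region $x>-\eta$ is absorbing, so the same recursion gives $G_n\le\kappa$ there for all $n$. In Case B the only state of this region that can be reached from $D$ is $\infty$. In both cases, therefore, the second inequality in (22) holds at every state reachable from $D$.

*States $x\in D$.* Let $K$ maximize $K(1-\delta)g+\delta P_Km_n$ over $1\le K\le N$. As $g$ is bounded on $D$,
$$\delta P_{N-1}m_n\le\delta P_Km_n+O(\Delta).\tag{23}$$

We first show that if $K=1$, then
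$$m_j(x)\le\max(0,T_1m_n(x))\qquad\text{for }0\le j\le n+1.\tag{24}$$
This holds for $j=0$. Assume it for some $j\le n$.

- If $T_1m_n(x)<0$, then $(0,0)$ is admissible for $(m_j,W_j)$.
- If $T_1m_n(x)\ge0$, then $(1,P_1m_n)$ is admissible for $(m_j,W_j)$. Indeed $m_j\le m_n\le W_j$, and at $x$ we have $T_1m_n\ge\delta m_j$ and $\delta P_1m_n\ge T_2m_n\ge T_2m_j$.

Either way (24) follows for $j+1$. We now distinguish two cases.

*(i) $K=1$ and $T_1m_n(x)<0$.* This cannot happen in Case B, where $T_1m_n\ge T_1m_0\ge0$ on $D$. In Case A, (23) gives $\delta P_{N-1}m_n=O(\Delta)$, whereas $T_NW_n\ge\phi-2\kappa\ge\kappa$. So $(N,P_NW_n)$ is admissible, and $G_{n+1}(x)\le2\kappa$.

By (24), $m_{n+1}(x)=0$. Thus $H_{n+1}(x)\ge\kappa$, and both parts of (22) hold.

*(ii) $K\ge2$ or $T_1m_n(x)\ge0$.* By the choice of $K$, and by (24) if $K=1$, the pair $(K,P_Km_n)$ is admissible. Hence so is $(K,P_KW_n)$. Therefore $m_{n+1}\le T_Km_n$ and $W_{n+1}\ge A_KW_n$ at $x$.

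Using $g\le-\eta$ and (21), we obtain, for a constant $C$ independent of $n$, $x$ and $\Delta$,
$$H_{n+1}\ge(1-\delta)\frac\eta N1_{K<N}+\delta P_KH_n,$$
$$G_{n+1}\le(1-\delta)\,C\,1_{K<N}+\delta P_KG_n .\tag{25}$$
Take $R=\max(1,CN/\eta)$. Then
$$G_{n+1}-RH_{n+1}\le\delta P_K(G_n-RH_n)\le\kappa,$$
which is the second part of (22).

Suppose that $G_{n+1}(x)>2\kappa$. By (25), $P_KG_n\ge2\kappa-O(\Delta)$. The induction hypothesis then gives $P_KH_n\ge\kappa/R-O(\Delta)$. Since $m_n=\phi-G_n-H_n$, (21) and (23) yield
$$\delta P_{N-1}m_n\le\phi-2\kappa-\kappa/R+O(\Delta).$$
On the other hand, $T_NW_n\ge\phi-2\kappa$. For small $\Delta$ the pair $(N,P_NW_n)$ is therefore admissible. This gives $G_{n+1}(x)\le2\kappa$, a contradiction. ∎

## 7. Proof of Proposition 3

Let $L_t=\gamma t$ and $z=e^{-\gamma\Delta}$. If everyone experiments until a breakdown, each player receives
$$\ell(x)=1-\frac{1-\delta}{1-\delta z^N}\,e^{-x}.$$
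With continuation payoff $\ell$ and $j$ other experimenters, the gain from experimenting is
$$d_j(x)=T_{j+1}\ell-\delta P_j\ell=(1-\delta)\Big[1-e^{-x}\Big(1-\frac{\delta z^j(1-z)}{1-\delta z^N}\Big)\Big].$$
This increases in $x$ and decreases in $j$. Let $x_\Delta^\dagger$ be the zero of $d_{N-1}$. It has the stated limit, which exceeds $x_r=\log\frac r{r+\gamma}$.

If $g(x)>\delta$, everyone experiments in every equilibrium, because playing safe yields at most $\delta<u(x)$. We now descend in steps of $\gamma\Delta$. Let $x>x^\dagger_\Delta$, and suppose part 1 holds at all states at least $x+\gamma\Delta$.

Let $\bar U$ be the supremum of individual equilibrium payoffs at $x$. Every action profile with $K\ge1$ is followed by the continuation payoff $\ell$. Since all $d_j(x)>0$, it gives each player at most $T_N\ell(x)=\ell(x)$. Thus $\bar U\le\max(\ell(x),\delta\bar U)$. As $\ell(x)>0$, we get $\bar U\le\ell(x)$.

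Experimenting is therefore strictly better than playing safe against every profile of the others, including the profile in which none of them experiments. This proves part 1.

Now let $x\in(x^\dagger_\Delta-\gamma\Delta,x^\dagger_\Delta)$. Full experimentation cannot occur in equilibrium, since $d_{N-1}(x)<0$. A pure strongly symmetric equilibrium would therefore play safe forever and pay $0<u(x)$, which is impossible. From any lower prior outside $x^\dagger_\Delta-\gamma\Delta\mathbb N$, some history reaches this interval. This proves part 2. ∎

Above the threshold, the worst equilibrium payoff thus tends to $v_q$ rather than $v_r$. So Theorem 2 needs its first hypothesis, although Theorem 1 holds in all cases.
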